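\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tG}{\tilde{\mathcal{G}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\OP}{O_{\mathrm P}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Random walk on the giant strong component]{Random walk on the giant strong component:\\ Cutoff and cover time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Lubetzky and Peres showed that the giant component of the supercritical Erd\H{o}s--R\'enyi graph can be replaced by a model built from independent pieces. We apply their method to the giant strongly connected component of the random digraph $\mathcal D(n,\lambda/n)$, for any fixed $\lambda>1$, and use it to analyze simple random walk there. The known results on sparse random digraphs require all out-degrees to be at least two and do not cover this model. We prove that the walk has cutoff from the worst starting point, at an explicit multiple of $\log n$ and with a Gaussian profile. We also prove that the cover time, the maximal hitting time and the reciprocal of the least stationary probability all have order exactly $n^{1+1/a}$, for an explicit $a=a(\lambda)$.
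\end{abstract}

\maketitle

\section{Introduction}

In the random digraph $\mathcal D(n,p)$, each of the $n(n-1)$ possible arcs is present independently with probability $p$. Karp~\cite{Karp} and {\L}uczak~\cite{Luczak} showed in 1990 that for $p=\lambda/n$ with $\lambda>1$ fixed there is, with high probability (w.h.p.), a unique strongly connected component of linear size. We call it the \emph{giant strong component} and denote it by $\cG$. Pittel and Poole~\cite{PP} later proved that its numbers of vertices and arcs are asymptotically jointly Gaussian.

Random walk on the giant component of the \emph{undirected} random graph is well understood. Its mixing time has order $\log^2 n$, by Fountoulakis and Reed~\cite{FR} and by Benjamini, Kozma and Wormald~\cite{BKW}. From a uniform starting point it has cutoff at a time of order $\log n$, by Berestycki, Lubetzky, Peres and Sly~\cite{BLPS}. Its cover time has order $n\log^2 n$, by Cooper and Frieze~\cite{CF1}.

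The directed walk is not reversible, and there is no formula for its stationary distribution. Cooper and Frieze~\cite{CF2} determined this distribution and the cover time for $\mathcal D(n,p)$ above the threshold for strong connectivity, where the degrees diverge. In the sparse setting, Bordenave, Caputo and Salez~\cite{BCS} proved cutoff for the directed configuration model with bounded degrees that are all at least two; see~\cite{CCPQ} for heavy-tailed in-degrees. Under the assumptions of~\cite{BCS}, Caputo and Quattropani~\cite{CQ} showed that the cover time is $n$ times a power of $\log n$. Addario-Berry, Balle and Perarnau~\cite{ABP} found the extremal stationary probabilities of random $r$-out digraphs up to factors $n^{o(1)}$. Cai and Perarnau~\cite{CP} found the least stationary probability and the cover time, again up to factors $n^{o(1)}$, for bounded degrees with all out-degrees at least two.

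None of these results applies to $\cG$, which has unbounded degrees and a positive proportion of vertices of out-degree one. To our knowledge, neither the order of its mixing time nor the exponent of its cover time was known. We determine both, in sharp form.

Our starting point is the work of Ding, Lubetzky and Peres~\cite{DLP} on the undirected giant. They replace it by a contiguous model in which a random kernel is decorated with independent paths and trees, so that extremal quantities become maxima of independent variables (see~\cite{KPT} for a recent application to random walks). The parameters of their model govern the directed problem too. Let $\mu<1$ solve $\mu e^{-\mu}=\lambda e^{-\lambda}$ and put $\Lambda=\lambda-\mu$. Let $\xi$ be a $\Po(\Lambda)$ variable conditioned to be positive, and set
\[ H=\E\log\xi\,,\qquad \sigma^2=\operatorname{Var}(\log\xi)\,,\qquad \ell=\lceil\log_{1/\mu}n\rceil\,. \]
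The walk on $\cG$ moves along a uniformly chosen outgoing arc of $\cG$. Write $P$ for its transition matrix, $\pi$ for its stationary distribution, and $d_x(t)=\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}$. Let $\Phi$ be the standard normal distribution function.

\begin{maintheorem}\label{thm-mix}
Fix $\lambda>1$ and $z\in\mathbb R$, and let
\[ t_z=\Big\lfloor \frac{\log n}{H}+z\,\frac{\sigma}{H^{3/2}}\sqrt{\log n}\Big\rfloor\,. \]
Then, in probability,
\[ \max_{x\in\cG}d_x(\ell+t_z)\to1-\Phi(z)\qquad\text{and}\qquad d_U(t_z)\to1-\Phi(z)\,, \]
where $U$ is a uniformly chosen vertex of $\cG$. In particular, the walk has cutoff from the worst starting point at time $\big(\frac1H+\frac1{\log(1/\mu)}\big)\log n$.
\end{maintheorem}

Let $\tau_y$ be the hitting time of $y$. Let $\thit$ be the maximum of its expectation over all starting points and all $y$, and let $\tcov$ be the maximum of the expectation of $\max_y\tau_y$ over all starting points. Put $\pi_{\min}=\min_y\pi(y)$.

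\begin{maintheorem}\label{thm-cov}
Fix $\lambda>1$, and let $a>0$ be the unique solution of
\[ \mu\,\E\big[(1+\Po(\Lambda))^a\big]=1\,. \]
For every $\delta>0$ there is a constant $C$ such that, for all large $n$, with probability at least $1-\delta$ each of
\[ 1/\pi_{\min}\,,\qquad \thit\,,\qquad \tcov \]
lies between $C^{-1}n^{1+1/a}$ and $Cn^{1+1/a}$.
\end{maintheorem}

(The exponent $1+1/a$ tends to $1$ as $\lambda\to\infty$, and to $1+1/\log_2\frac32\approx2.71$ as $\lambda\downarrow1$.) Thus the walk on the directed giant mixes faster than the walk on the undirected one, yet takes polynomially longer to cover.

Each theorem is explained by one kind of decoration. Paths of vertices of out-degree one have geometric lengths, and the longest has length about $\ell$. The walk crosses it deterministically, so it delays mixing without destroying cutoff. The vertices of in-degree one form subcritical Galton--Watson trees. Along a branch of such a tree the stationary probability is divided by each out-degree, and the largest product of out-degrees has order $n^{1/a}$.

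\subsection{Main techniques and comparison with earlier work}
The method we take from~\cite{DLP} is to find a model with independent ingredients that, like the giant, is uniform given a few statistics, and then to compare the two by a local limit theorem. We do this in \S\ref{sec-model}. The same local limit theorem shows that small parts of the model agree with a branching process up to a \emph{factor} $1+o(1)$. This lets us handle decorations of probability $1/n$, and is why Theorem~\ref{thm-cov} has no error in the exponent.

In \S\ref{sec-mix} we use several ideas of~\cite{BCS}: the entropic time, exploration by path weight, and joining an out-tree to an in-tree by means of Chatterjee's inequality. When all out-degrees are at least two, the walk spreads out at once from every vertex. This fails here, and we need to find the time at which it begins to spread (Lemma~\ref{lem-exit}).

In \S\ref{sec-cov} we bound $\pi(y)$ from below by growing the in-neighborhood of $y$ until it is large, as in~\cite{CQ,CP}. The mechanism behind the exponent, a thin in-neighborhood with large out-degrees, was identified in~\cite{ABP,CP}. We grow the neighborhood by weight rather than by distance. This reduces the problem to the left tail of a martingale limit, of the kind studied by Liu~\cite{Liu}.

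\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
Put $p_k=\P(\xi=k)$ and $D=1+\Po(\Lambda)$. Since $e^{-\Lambda}=\mu/\lambda$,
\[ \E\xi=\lambda\,,\qquad p_1=\mu\,,\qquad \P(D=k)=kp_k/\lambda\,. \]
Let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$ and set $S_k=\sum_{i\le k}\log\xi_i$. We write $\P$ for probabilities over the digraph, and $\bP_x$ for the law of the walk from $x$ on a given digraph. The positive constants $c,C$ may change from line to line. We write $\mathrm{polylog}(n)$ for a fixed power of $\log n$, and set $\Delta=\log n$.

\subsection{Strongly connected digraphs}
We use two published results. The second is the order of magnitude in an asymptotic formula.

\begin{theorem}[\cite{PP}]\label{thm-PP}
Let $N$ and $M$ be the numbers of vertices and arcs of $\cG$, and let $\theta=\Lambda/\lambda$. Then $n^{-1/2}(N-\theta^2n,\,M-\lambda\theta^2n)$ converges in law to a Gaussian vector.
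\end{theorem}

\begin{theorem}[\cite{PGW,Pittel}]\label{thm-count}
If $M/N$ stays in a compact subset of $(1,\infty)$, then the number of strongly connected digraphs on $[N]$ with $M$ arcs, without loops or multiple arcs, has order
\[ \frac{M!\,(e^x-1)^{2N}}{N\,x^{2M}}\,,\qquad\text{where }\ \frac{x}{1-e^{-x}}=\frac MN\,. \]
\end{theorem}

\subsection{Configuration model}
Given degrees with $\sum_v d_v^+=\sum_v d_v^-=M$, give each vertex $v$ a set of $d_v^+$ \emph{tails} and a set of $d_v^-$ \emph{heads}. A uniform bijection $\omega$ from tails to heads defines a random multidigraph. The walk at $X_t$ picks a uniform tail $E_t$ of $X_t$ and moves to the vertex of $\omega(E_t)$. Let $Q$ be the transition matrix of the chain $(E_t)$. Its stationary distribution is $\phi(e)=\pi(v)/d_v^+$ for a tail $e$ of $v$.

An \emph{exploration} starts with some \emph{discovered} vertices. At each step it reveals the partner of an unmatched tail or head of a discovered vertex. The step is a \emph{collision} if the partner belongs to a discovered vertex; otherwise the vertex of the partner becomes discovered. Given the degrees and the outcome of an exploration, the rest of $\omega$ is uniform. Suppose that $M\asymp n$ and that all degrees are at most $\Delta$. Then an exploration with $n^{o(1)}$ steps and starting vertices has a collision with probability at most $n^{-1+o(1)}$, and two collisions with probability at most $n^{-2+o(1)}$.

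\subsection{Local limit theorem and concentration}
Let $\Sigma_N=\xi_1+\dots+\xi_N$, and let $g$ be the centered normal density with the variance of $\xi$. The local limit theorem for lattice variables (see~\cite{Durrett}) states that
\begin{equation}\label{eq-llt}
\sup_{m\in\mathbb Z}\Big|\sqrt N\,\P(\Sigma_N=m)-g\Big(\frac{m-\lambda N}{\sqrt N}\Big)\Big|\to0\,.
\end{equation}

\begin{theorem}[\cite{Chatterjee}, Proposition 1.1]\label{thm-perm}
Let $\omega$ be a uniform permutation of a finite set and let $Y=\sum_i c(i,\omega(i))$, where $0\le c(i,j)\le B$. Then for all $u>0$,
\[ \P(|Y-\E Y|\ge u)\le2\exp\Big(-\frac{u^2}{B(4\E Y+2u)}\Big)\,. \]
\end{theorem}

We also use the Hoeffding--Azuma inequality in the following form. If the increments of a martingale lie in predictable intervals whose squared lengths always sum to at most $V$, then it ends at least $u$ below its initial value with probability at most $e^{-2u^2/V}$.

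\section{A model for the giant strong component}\label{sec-model}

Fix $A>0$, and call $(N,M)$ \emph{admissible} if $|N-\theta^2n|\le A\sqrt n$ and $|M-\lambda\theta^2n|\le A\sqrt n$. From now on constants may depend on $A$.

\begin{definition}[The model $\tG$ with parameters $N,M$]\mbox{}
\begin{enumerate}[(1)]
\item Let $d_v^+,d_v^-$ for $v\in[N]$ be independent copies of $\xi$, conditioned on $\sum_vd_v^+=\sum_vd_v^-=M$.
\item Match the tails to the heads uniformly at random.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-model}
Label the vertices of $\cG$ by $[N]$ in increasing order. For all large $n$, every admissible $(N,M)$ and every set $\mathcal A$ of digraphs,
\[ \P(\cG\in\mathcal A\mid N,M)\le C\,\P(\tG\in\mathcal A)\,. \]
\end{theorem}

\begin{proof}
Take $\cG$ to be the largest strong component, with ties broken by the least vertex. Replace the arcs of $\cG$ by those of another strongly connected digraph with the same vertex set and the same number of arcs. This changes neither the partition of $\mathcal D(n,p)$ into strong components nor the probability of the digraph. Hence, given $N$ and $M$, the digraph $\cG$ is uniform among those counted in Theorem~\ref{thm-count}.

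Each such digraph $G$ arises from $\prod_vd_v^+!\,d_v^-!$ bijections, so by~\eqref{eq-llt},
\[ \P(\tG=G)=\frac{\Lambda^{2M}}{(e^\Lambda-1)^{2N}\,M!\;\P(\Sigma_N=M)^2}\ge\frac{cN\Lambda^{2M}}{(e^\Lambda-1)^{2N}M!}\,. \]
The number $x$ in Theorem~\ref{thm-count} is a critical point of $u\mapsto N\log(e^u-1)-M\log u$, and $x=\Lambda+O(n^{-1/2})$. The values of this function at $x$ and at $\Lambda$ therefore differ by $O(1)$. So $\P(\tG=G)$ is at least a constant times the reciprocal of the count in Theorem~\ref{thm-count}.
\end{proof}

Let $\cS$ be the event that $\tG$ is strongly connected. A statement holds \emph{w.h.p.\ on $\cS$} if the probability that $\cS$ occurs and the statement fails tends to zero. We use $\OP(\cdot)$ on $\cS$ in the same way. By Theorem~\ref{thm-PP}, the pair $(N,M)$ is admissible with probability close to one when $A$ is large. So by Theorem~\ref{thm-model} it suffices to prove Theorems~\ref{thm-mix} and~\ref{thm-cov} for $\tG$ on $\cS$, along an arbitrary sequence of admissible pairs. We work with $\tG$ in the rest of the paper, and never condition on $\cS$.

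Call the degree sequence \emph{regular} if all degrees are at most $\Delta$ and
\begin{equation}\label{eq-reg}
\Big|\frac1M\sum_vd_v^-\one\{d_v^+=k\}-p_k\Big|\le n^{-1/3}\qquad\text{for all }k\,.
\end{equation}
For independent degrees, the Poisson tail and Hoeffding's inequality show that this fails with probability smaller than every power of $n$. The conditioning in Step~(1) has probability at least $c/n$ by~\eqref{eq-llt}, so the same holds for $\tG$. We may therefore discard irregular degree sequences in every estimate.

\subsection{Comparison with branching processes}
An exploration is \emph{forward} if it only reveals partners of tails, and \emph{backward} if it only reveals partners of heads. Consider an exploration of either kind, started from one or two prescribed roots. Its \emph{record} lists the degrees of the roots and, for each step, either the degrees of the new vertex or the fact that the step was a collision. We assume that the choice of each step is a function of the record so far.

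For a record $\rho$, let $\mathsf p(\rho)$ be the product of the following factors. A root with degrees $i,j$ contributes $p_ip_j$. A new vertex with degrees $i,j$ contributes $\P(D=i)\,p_j$, where $i$ is its degree on the side through which it was entered.

\begin{lemma}\label{lem-local}
Uniformly over records $\rho$ with $m\le n^{1/10}$ steps, $k$ collisions and all degrees at most $\Delta$,
\[ \P(\text{the record is }\rho)\le(1+o(1))\Big(\frac{(m+2)\Delta}{M}\Big)^k\,\mathsf p(\rho)\,. \]
When $k=0$ the probability equals $(1+o(1))\,\mathsf p(\rho)$.
\end{lemma}

\begin{proof}
Fix the labels of the new vertices and the partner revealed at each step. Suppose that the $v\le m+2$ vertices involved have total out-degree $s^+$ and total in-degree $s^-$. They have their prescribed degrees with probability
\[ \prod p_ip_j\cdot\frac{\P(\Sigma_{N-v}=M-s^+)\,\P(\Sigma_{N-v}=M-s^-)}{\P(\Sigma_N=M)^2}\,. \]
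The fraction is $1+o(1)$ by~\eqref{eq-llt}, since $v,s^\pm=o(\sqrt n)$. Given the degrees, the $m$ prescribed pairs are matched with probability $(1+o(1))M^{-m}$.

There are $(1+o(1))N^{m-k}$ choices of labels. There are $i$ choices of the partner at a new vertex, and at most $(m+2)\Delta$ at a collision. Finally $(\lambda N/M)^{m-k}=1+o(1)$.
\end{proof}

Thus a backward exploration sees the following \emph{backward tree}. The root has $\xi$ heads, each of generation $0$ and weight $1$. Each head independently leads to a vertex with out-degree distributed as $D$ and, independently, in-degree distributed as $\xi$. The heads of that vertex belong to the next generation, and their weight is that of the parent head divided by the out-degree. The weight $b(f)$ of a head $f$ is the probability that the walk from the vertex of $f$ follows the tree path to the root.

Let $Z_k$ be the total weight of generation $k$. Since $\lambda\,\E[D^{-1}\psi(D)]=\E\psi(\xi)$ for any function $\psi\ge0$, the sequence $Z_k$ is a martingale, and
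\begin{equation}\label{eq-m21}
\E\sum_{f\text{ in generation }k}b(f)\,\psi(b(f))=\lambda\,\E\psi(e^{-S_k})\,.
\end{equation}
Taking $\psi(u)=u$ gives
\begin{equation}\label{eq-L2}
\E(Z_{k+1}-Z_k)^2=\lambda\operatorname{Var}(\xi/D)\,(\E\xi^{-1})^k\le Ce^{-ck}\,.
\end{equation}
Hence $Z_k$ converges in $L^2$ to a limit $W$ of mean $\lambda$, which satisfies
\begin{equation}\label{eq-W}
W\overset{d}{=}\sum_{i=1}^{\xi}V_i\,,\qquad V\overset{d}{=}W/D\,,\qquad\E V=1\,.
\end{equation}
Here the $V_i$ are copies of $V$, and the variables on each right-hand side are independent. The number $u=\P(W=0)<1$ satisfies $u=\E u^\xi$, so $W>0$ almost surely.

\section{Cutoff on the giant strong component}\label{sec-mix}

We now prove Theorem~\ref{thm-mix}. We first show that, from any vertex, the walk is spread over many tails by time about $\ell$. We then show that a spread measure mixes at the entropic time. Throughout, put
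\[ \beta=\log^{-10}n\,,\quad\eta=\log^{-2}n\,,\quad r=\lceil\log^{1/5}n\rceil\,,\quad h=\lceil\log^{2/3}n\rceil\,,\quad L=\ell+r\,. \]
Note that $\sqrt h\ll r^2\ll\sqrt{\log n}\ll h$, that $\Delta^h=n^{o(1)}$, and that $r\gg(\log\log n)^2$.

\subsection{Leaving the starting point}
The forward exploration $\cE_x$ opens the tails of $x$, with depth $0$ and weight $1/d_x^+$. As long as some open tail has weight at least $\beta$ and depth less than $L$, it closes the heaviest such tail and reveals its partner. Ties are broken by a fixed rule. If a new vertex $v$ is found, its tails are opened, with the depth increased by one and the weight divided by $d_v^+$.

The weights at each depth sum to at most one. So $\cE_x$ takes at most $L/\beta$ steps and opens at most $\log^{13}n$ tails. For the walk from $x$, let $\kappa$ be the first $j$ such that the partner of $E_j$ was not revealed by $\cE_x$, and set
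\[ \nu_{x,j}(e)=\bP_x(\kappa=j,\ E_j=e)\,. \]
These measures are determined by the outcome of $\cE_x$. Call $x$ \emph{quick} if $\cE_x$ has no collision and closes no tail of depth $r$. In that case $\kappa\le r$, and $\cE_x$ stays within distance $r$ of $x$.

\begin{lemma}\label{lem-exit}
The following hold w.h.p.\ on $\cS$.
\begin{enumerate}[(i)]
\item Uniformly in $x$ we have $\bP_x(\kappa\le L)=1-o(1)$, and $\|\nu_{x,j}\|_\infty\le2\beta$ for all $j$.
\item All but $o(n/\log n)$ vertices are quick.
\item There is a vertex $x_*$ from which $\kappa\ge\ell-r$ with probability one.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on a regular degree sequence. For $k\le L$, let $A_k(x)$ be the event that $\cE_x$ opens a tail of depth $k$ and weight at least $\beta$. This requires a path $x=v_0,\dots,v_k$ of distinct vertices with $\prod_id^+_{v_i}\le1/\beta$. At most $i_0=\log_2(1/\beta)$ of these vertices have out-degree above one. Given the $k$ heads used by the path, there are at most $1/\beta$ choices for its tails. By~\eqref{eq-reg}, the expected number of such paths is at most
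\[ \frac1\beta\sum_{i\le i_0}\binom ki\frac{M^i\,\big((\mu+n^{-1/3})M\big)^{k-i}}{(M-k)^k}\le\mu^ke^{O((\log\log n)^2)}\,. \]
Condition on the arcs of one such path. A collision in $\cE_x$ then requires some other tail to be matched to a discovered vertex or to a vertex of the path. This has probability at most $\mathrm{polylog}(n)/n$.

A union bound now shows that w.h.p.\ the following hold for every $x$: the event $A_L(x)$ fails; $\cE_x$ has at most one collision; and if it has a collision then $A_r(x)$ fails. Also, the expected number of vertices that are not quick is at most $n\mu^{r/2}$, which gives~(ii).

We deduce~(i). As $A_L(x)$ fails, every tail left open has weight less than $\beta$. Without a collision the revealed arcs form a tree, the walk exits through each open tail with probability equal to its weight, and $\kappa\le L$.

Suppose there is one collision, from a tail $e$ to a vertex $v$. We claim that the expected number of uses of each tail up to time $\kappa$ is at most twice its weight. The tails are closed in order of non-increasing weight. So if the collision creates no directed cycle, then $v$ is no more likely to be entered through $e$ than through the tree, and the claim follows. If it creates a directed cycle, then on $\cS$ some vertex of the cycle has out-degree at least two. Each further round of the cycle then has probability at most $\frac12$, and the claim follows again.

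The claim gives $\|\nu_{x,j}\|_\infty\le2\beta$. Since $A_r(x)$ fails, any $r+1$ consecutive steps along revealed arcs use $e$. Markov's inequality gives $\bP_x(\kappa>L)=O(r/L)$.

For~(iii), perform $\lceil n\mu^{r/2}\rceil$ trials. Each trial starts at an undiscovered vertex of out-degree one and reveals the path out of it. It continues as long as it meets undiscovered vertices of out-degree one, and it succeeds and stops after $\ell-r$ such steps. In total $O(n\ell\mu^{r/2})$ vertices are discovered. By~\eqref{eq-reg}, each step continues with conditional probability at least $\mu(1-o(1/\ell))$. Each trial therefore succeeds with conditional probability at least $c\mu^{-r}/n$, and w.h.p.\ some trial succeeds. Take $x_*$ to be its first vertex.
\end{proof}

\subsection{Growth from a spread measure}
The next lemma is used for both of the main theorems.

\begin{lemma}\label{lem-grow}
Condition on a regular degree sequence and on the outcome of an exploration with at most $\sqrt n$ discovered vertices. Let $\nu$ be a measure on at most $\log^{13}n$ unmatched tails of discovered vertices, with $\|\nu\|_1\le1$ and $\|\nu\|_\infty\le2\beta$. Let $1\le s\le\log^2n$ and $w\ge e^r/n$, and put
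\[ I=[e^r/n,\,w]\,,\qquad q=\P(e^{-S_s}\in I)\,. \]
Each of the following holds with conditional probability at least $1-n^{-10}$.
\begin{enumerate}[(a)]
\item Some set of at most $ne^{-r/2}$ tails has $\nu Q^s$-measure at least $q\|\nu\|_1-\eta$.
\item For a given function $b\ge0$ on the unmatched heads, extended by zero to the others, that satisfies $w\|b\|_\infty\le e^{-r}\|b\|_1/n$,
\[ \sum_e\nu Q^s(e)\,b(\omega(e))\ge\big(q\|\nu\|_1-3\eta\big)\frac{\|b\|_1}{M}\,. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Open each tail $e$ in the support of $\nu$, with generation $0$, weight $1$ and mass $\nu(e)$. As long as some open tail has generation less than $s$ and weight at least $e^r/n$, close one such tail and reveal its partner. If a new vertex of out-degree $k$ is found, open its tails in the next generation, dividing both weight and mass by $k$. At a collision open nothing. The weights in each generation sum to at most $\log^{13}n$, so there are at most $m=\lfloor ne^{-2r/3}\rfloor$ steps. By~\eqref{eq-reg}, each step finds a new vertex of out-degree $k$ with conditional probability at least $p_k-e^{-r/2}$.

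Let $\psi(i,u)=\P(ue^{-S_{s-i}}\in I)$, so that $\psi(i,u)=\sum_kp_k\psi(i+1,u/k)$ for $i<s$. Let $Y$ be the sum, over the open tails, of
\[ \text{mass}\times\psi(\text{generation},\text{weight})\,. \]
Initially $Y=q\|\nu\|_1$. Closing a tail of mass $\mathfrak m$ replaces its term by a number in $[0,\mathfrak m]$. The conditional mean of the change is at least $-2\Delta e^{-r/2}\mathfrak m$. The masses of the closed tails sum to at most $s$, and their squares sum to at most $2\beta s$. By the Hoeffding--Azuma inequality, the final value of $Y$ is at least $q\|\nu\|_1-\eta$ except with probability $\exp(-\eta^2/4\beta s)\le\exp(-\frac14\log^4n)$.

At the end, let $\alpha$ be the measure given by the masses of the open tails that have generation $s$ and weight in $I$. These tails are unmatched, and $\psi$ vanishes on all other open tails. Therefore
\[ \|\alpha\|_1=Y\,,\qquad\alpha\le\nu Q^s\,,\qquad\|\alpha\|_\infty\le w\,. \]
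The support of $\alpha$ has at most $ne^{-r}\log^{13}n$ elements. This proves~(a).

For~(b), we may assume $b\ne0$. The heads used above are among the first $m$ in a uniform ordering of the unmatched heads. The sum of $b$ over these $m$ heads has mean at most $\frac12\eta\|b\|_1$, and $\|b\|_\infty\le e^{-2r}\|b\|_1$. By Theorem~\ref{thm-perm}, this sum is at most $\eta\|b\|_1$ except with probability $2\exp(-c\eta e^{2r})$.

Condition on an outcome of the growth in which the heads used carry at most this much of $b$. Then $\sum_e\alpha(e)b(\omega(e))$ has mean between $(1-\eta)\|\alpha\|_1\|b\|_1/M$ and $2\|b\|_1/M$. Each of its terms is at most $e^{-r}\|b\|_1/n$. By Theorem~\ref{thm-perm}, it deviates from its mean by more than $\eta\|b\|_1/M$ with probability at most $2\exp(-c\eta^2e^r)$. This proves~(b).
\end{proof}

\subsection{A proxy for the stationary distribution}
Let
\[ \pi_k(y)=\frac1M\sum_vd_v^-P^k(v,y)\,, \]
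so that $\pi_{k+1}=\pi_kP$. Explore backward from $y$, revealing the partners of all heads of generation less than $h$, with weights as in the backward tree. If there is no collision, let $b_y$ be the weight function on the heads of generation $h$, with every weight above $e^{-Hh+r^2}$ replaced by zero. Put $\tilde\pi(y)=\|b_y\|_1/M$ if there is no collision and $1/\log n\le\|b_y\|_1\le\log n$. Put $\tilde\pi(y)=0$ otherwise. Then $\tilde\pi\le\pi_h$.

\begin{lemma}\label{lem-proxy}
W.h.p., $\|\pi_h-\tilde\pi\|_1=o(1)$ and $\|\pi_{h+1}-\pi_h\|_1\le\eta$.
\end{lemma}

\begin{proof}
Let $Z_h'\le Z_h$ be the analogue of $\|b_y\|_1$ in the backward tree. By~\eqref{eq-m21} and Chebyshev's inequality, $\E Z_h'=\lambda\P(S_h\ge Hh-r^2)\to\lambda$. The variables $Z_h$ are bounded in $L^2$. So this mean changes by $o(1)$ if we discard the events that $Z_h'\notin[1/\log n,\log n]$ or that some degree seen exceeds $\Delta$. Lemma~\ref{lem-local} now gives $\E\|\tilde\pi\|_1\ge1-o(1)$. The first assertion follows, as $\tilde\pi\le\pi_h$ and $\|\pi_h\|_1=1$.

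For the second, explore one generation further. Without a collision, $M\pi_h(y)$ and $M\pi_{h+1}(y)$ are the total weights of generations $h$ and $h+1$. For regular degrees both are always at most $\Delta^{h+2}=n^{o(1)}$, and a collision has probability at most $n^{-1+o(1)}$. By Lemma~\ref{lem-local} and~\eqref{eq-L2}, the expectation of $\|\pi_{h+1}-\pi_h\|_1$ over regular degree sequences is at most $Ce^{-ch}+n^{-1+o(1)}=o(\eta)$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-mix}}}]
All statements below hold w.h.p.\ on $\cS$, uniformly in $x$.

\emph{Upper bounds.} Put $t'=t_z-r$, $s=t'-h-1$ and $w=n^{-1}e^{Hh-2r^2}$. By the central limit theorem, the number $q$ in Lemma~\ref{lem-grow} is
\[ q=\P\big(\log n-Hh+2r^2\le S_s\le\log n-r\big)=\Phi(z)+o(1)\,. \]
If $\tilde\pi(y)>0$, then $w\|b_y\|_\infty\le e^{-r^2}/n\le e^{-r}\|b_y\|_1/n$.

For each pair $x,y$, condition on $\cE_x$ and on the backward exploration of $y$. Apply Lemma~\ref{lem-grow}(b) to $\nu_{x,j}$ and $b_y$ whenever the two explorations are vertex-disjoint, $\tilde\pi(y)>0$ and $\|\nu_{x,j}\|_\infty\le2\beta$. A union bound over $x$, $y$ and $j\le L$ gives, for all vertex-disjoint pairs,
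\[ \bP_x(\kappa=j,\ X_{j+t'}=y)\ge c_{x,j}\,\tilde\pi(y)\,,\qquad c_{x,j}=\big(q\|\nu_{x,j}\|_1-3\eta\big)_+\,. \]
By Lemma~\ref{lem-exit}(i), $\sum_{j\le L}c_{x,j}=\Phi(z)+o(1)$.

Let $\tilde\pi_x$ be $\tilde\pi$ restricted to those $y$ whose exploration is disjoint from $\cE_x$. Every other $y$ can be reached from $\cE_x$ in at most $h$ steps, so there are only $n^{o(1)}$ of them. As $\tilde\pi\le(\log n)/M$, Lemma~\ref{lem-proxy} yields
\[ \|\tilde\pi_xP^i-\pi_h\|_1\le\|\tilde\pi_x-\pi_h\|_1+L\eta=o(1)\qquad(0\le i\le L)\,. \]
By the Markov property, $P^{L+t'}(x,\cdot)\ge\sum_{j\le L}c_{x,j}\,\tilde\pi_xP^{L-j}$. Since $L+t'=\ell+t_z$, we obtain
\begin{equation}\label{eq-upper}
\max_x\|P^{\ell+t_z}(x,\cdot)-\pi_h\|_{\mathrm{TV}}\le1-\Phi(z)+o(1)\,.
\end{equation}
If $x$ is quick, the same argument with $r$ in place of $L$ gives the same bound at time $t_z$.

Average~\eqref{eq-upper} over $x$ with weights $\pi(x)$. As $z$ can be taken arbitrarily large, $\|\pi-\pi_h\|_1\to0$. Together with Lemma~\ref{lem-exit}(ii), this proves both upper bounds. It also gives $\|\pi-\tilde\pi\|_1\to0$, and hence
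\begin{equation}\label{eq-small}
\pi(B)\le o(1)+|B|\,\frac{\log n}{M}\qquad\text{for all vertex sets }B\,.
\end{equation}

\emph{Lower bounds.} Apply Lemma~\ref{lem-grow}(a) with $w=1$ to $\nu_{x,j}$, for all $x$, all $j\le L$ and all $s$ with $|s-t_z|\le r$. Here $q=\P(S_s\le\log n-r)=1-\Phi(z)+o(1)$.

Consider either a quick vertex $x$ with $t=t_z$, or $x=x_*$ with $t=\ell+t_z$. In both cases $|t-\kappa-t_z|\le r$ with $\bP_x$-probability $1-o(1)$. Take the union of the sets given by the lemma for the relevant $j$, with $s=t-j$. The vertices of these tails form a set $B$ with
\[ |B|\le(2r+1)ne^{-r/2}\,,\qquad P^t(x,B)\ge1-\Phi(z)-o(1)\,. \]
By~\eqref{eq-small}, $\pi(B)=o(1)$, and the proof is complete.
\end{proof}

\section{Covering the giant strong component}\label{sec-cov}

It remains to prove Theorem~\ref{thm-cov}. We start with two tail estimates for trees, transfer them to $\tG$ to locate $\pi_{\min}$, and then pass to hitting and cover times.

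\subsection{Tail estimates}
Let $\Pi_k=D_1\cdots D_k$, where the $D_i$ are independent copies of $D$. Since $\mu\E D^a=1$, we may define a law $\tilde\P$ under which the $D_i$ are independent with $\tilde\P(D_i=k)=\mu k^a\P(D=k)$. Then, for $\psi\ge0$,
\begin{equation}\label{eq-tilt}
\mu^k\,\E\psi(D_1,\dots,D_k)=\tilde\E\big[\Pi_k^{-a}\psi(D_1,\dots,D_k)\big]\,.
\end{equation}
The sequence $\Pi_k$ takes at most one value in any interval $[u,2u)$, and keeps it for a geometric time. Hence
\begin{equation}\label{eq-renew}
\sum_{k\ge0}\tilde\P(u\le\Pi_k<2u)\le C\qquad\text{for all }u>0\,.
\end{equation}

\begin{lemma}\label{lem-left}
For all $x>0$, both $\P(W\le x)$ and $\P(V\le x)$ are at most $Cx^a$. The probability that $W\le x$ and the root has in-degree at least two is at most $Cx^{2a}$.
\end{lemma}

\begin{proof}
Let $F(x)=\P(W\le x)$ and $F_1(x)=\P(V\le x)=\E F(xD)$. By~\eqref{eq-W},
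\[ F\le\mu F_1+F_1^2\,, \]
where the second term bounds the contribution of $\xi\ge2$. Put $s=3a/4$. Choose $\mu'>\mu$ with $\mu'\E D^s<1$, and $x_0>0$ with $F_1(x_0)\le\mu'-\mu$. Then
\[ F(x)\le\mu'\,\E F(xD)+(x/x_0)^s\qquad\text{for all }x>0\,. \]
Iterating gives $F(x)\le Cx^s$, and so $F_1(x)\le Cx^s$. It follows that $F(x)\le\mu\E F(xD)+C\min\{1,x^{2s}\}$. Iterating again and using~\eqref{eq-tilt},
\[ F(x)\le C\sum_{k\ge0}\mu^k\E\min\{1,(x\Pi_k)^{2s}\}=Cx^a\sum_{k\ge0}\tilde\E\min\{(x\Pi_k)^{-a},(x\Pi_k)^{a/2}\}\,. \]
The last sum is bounded, by~\eqref{eq-renew} applied on dyadic scales. Thus $F(x)\le Cx^a$, which gives $F_1(x)\le Cx^a$ and $F_1(x)^2\le Cx^{2a}$.
\end{proof}

The second tree describes the vertices of in-degree one. In the \emph{pendant tree}, each vertex has an independent number of tails distributed as $\xi$. Each tail independently leads to a child with probability $\P(D=1)=\mu/\lambda$, and is otherwise an \emph{exit}. The mean number of children is $\mu<1$. Let $\Pi(v)$ be the product of the out-degrees of the strict ancestors of $v$, and let $\Pi^*=\max_v\Pi(v)$.

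\begin{lemma}\label{lem-right}
For all $R>1$, we have $\P(\Pi^*\ge R)\ge cR^{-a}$.
\end{lemma}

\begin{proof}
Let $Y_R$ count the vertices $v$ with $\Pi(v)\ge R$ that have no strict ancestor with this property. The expected number of vertices in generation $k$ whose ancestors have out-degrees $j_1,\dots,j_k$ is $\mu^k\prod_i\P(D=j_i)$. So by~\eqref{eq-tilt}, $\E Y_R=\tilde\E\,\Pi_\tau^{-a}$, where $\tau=\min\{k:\Pi_k\ge R\}$. In particular $\E Y_R\le R^{-a}$ for every $R>0$.

Let $R>1$. By~\eqref{eq-renew},
\[ \tilde\P(\Pi_\tau\ge BR)\le C\sum_{i\ge0}\tilde\P(D_1\ge2^iB)\le\tfrac12 \]
for a large enough constant $B$. Hence $\E Y_R\ge cR^{-a}$.

Two distinct vertices counted by $Y_R$ have a last common ancestor $v$ with $\Pi(v)<R$. If $v$ has out-degree $j$, each of its children contributes at most $(j\Pi(v)/R)^a$ to $Y_R$ in expectation. Therefore
\begin{align*}
\E Y_R(Y_R-1)&\le\frac{\E\xi^{2+2a}}{R^{2a}}\;\E\sum_{v:\,\Pi(v)<R}\Pi(v)^{2a}\\
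&=\frac{\E\xi^{2+2a}}{R^{2a}}\sum_{k\ge0}\tilde\E\big[\Pi_k^a;\,\Pi_k<R\big]\le CR^{-a}\,,
\end{align*}
by~\eqref{eq-renew}. The Cauchy--Schwarz inequality gives $\P(Y_R>0)\ge cR^{-a}$.
\end{proof}

\subsection{The least stationary probability}
Put $K=\lceil e^{3Hh}\rceil=n^{o(1)}$. The \emph{greedy exploration} of $y$ opens the heads of $y$ with weight $1$. At each step it closes the heaviest open head and reveals its partner. If a new vertex $v$ is found, the heads of $v$ are opened with the weight divided by $d_v^+$. It stops after $K$ steps, or earlier if no head is open. Let $b$ be the final weight function on the open heads, and let $\zeta(y)=\|b\|_1$.

We note three properties. First, on $\cS$ some head is always open, since otherwise no arc would enter the discovered set. Second, the largest open weight never increases, so when all degrees are at most $\Delta$, the open weights are always within a factor $\Delta$ of each other. Third, repeated use of the identity $\pi(v)=\sum_{f\text{ a head of }v}\phi(\omega^{-1}(f))$ gives
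\begin{equation}\label{eq-unfold}
\pi(y)\ge\sum_e\phi(e)\,b(\omega(e))\,.
\end{equation}

\begin{lemma}\label{lem-greedy}
Let $\gamma=5a+2$. On $\cS$ we have $\sum_y\zeta(y)^{-\gamma}=\OP(n^{\gamma/a})$. Moreover, w.h.p.\ on $\cS$:
\begin{enumerate}[(i)]
\item $\zeta(y)\ge n^{-3/(4a)}$ for every $y$ of in-degree at least two;
\item $\pi(y)\ge\zeta(y)/2M$ for every $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
W.h.p.\ no greedy exploration has two collisions. As usual we discard irregular degree sequences.

\emph{No collision.} Run the greedy exploration on the backward tree. The open heads contribute independent copies of $V$ to $W$, multiplied by their weights. So at every step, the total open weight is the conditional expectation of $W$. By Markov's inequality, $\P(\zeta\le x)\le2\P(W\le2x)$ in the tree, and this remains true given the in-degree of the root. Lemmas~\ref{lem-local} and~\ref{lem-left} give
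\begin{align}
\P(\text{no collision},\ \zeta(y)\le x)&\le Cx^a\,,\label{eq-z1}\\
\P(\text{no collision},\ d_y^-\ge2,\ \zeta(y)\le x)&\le Cx^{2a}\,.\label{eq-z2}
\end{align}

\emph{One collision.} Suppose it occurs at step $i$. By Lemma~\ref{lem-local}, at the cost of a factor $n^{-1+o(1)}$ we may pass to the backward tree in which the head chosen at step $i$ is deleted. Let $\zeta^-$ and $\zeta^+$ be the total open weights just before and just after the deletion. If the final weight $\zeta$ is positive and all degrees seen are at most $\Delta$, then $\zeta^+\ge\zeta^-/(\Delta+1)$.

By Jensen's inequality, $\E(\zeta^-)^{-a/2}\le\E W^{-a/2}$. Given the state after the deletion, $\zeta/\zeta^+$ is a conditional expectation of a convex combination of copies of $V$. So the conditional mean of $(\zeta/\zeta^+)^{-a/2}$ is at most $\E V^{-a/2}$. Both of these moments are finite by Lemma~\ref{lem-left}. Using Markov's inequality and summing over $i\le K$,
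\begin{equation}\label{eq-z3}
\P(\text{one collision},\ 0<\zeta(y)\le x)\le n^{-1+o(1)}x^{a/2}\,.
\end{equation}

Take $x=n^{-3/(4a)}$ in~\eqref{eq-z2} and~\eqref{eq-z3}, and sum over $y$. This proves~(i), and shows that w.h.p.\ on $\cS$ every $y$ with a collision has $\zeta(y)\ge n^{-3/(4a)}$. Since $\gamma>4a$, such vertices contribute $o(n^{\gamma/a})$ to $\sum_y\zeta(y)^{-\gamma}$.

Consider the vertices without a collision. By~\eqref{eq-z1}, with probability at least $1-C\epsilon^a$ none of them has $\zeta(y)\le\epsilon n^{-1/a}$. The expected contribution of those with $\zeta(y)>\epsilon n^{-1/a}$ is at most $C\epsilon^{a-\gamma}n^{\gamma/a}$. This proves the first assertion.

We turn to~(ii). With at most one collision, the final number of open heads is at least the number of new vertices of in-degree at least two. In the tree, each new vertex has this property independently with probability $1-\mu$. By Lemma~\ref{lem-local} and Chernoff's bound, w.h.p.\ on $\cS$ every greedy exploration ends with at least $(1-\mu)K/2$ open heads. Hence $\|b\|_1\ge e^{2Hh+r}\|b\|_\infty$.

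Put $t=\lfloor(\log n)/H\rfloor-h$ and $w=e^{2Hh}/n$. For $s=t-j$ with $0\le j\le r$, the number $q$ in Lemma~\ref{lem-grow} is $1-o(1)$, because $h\gg\sqrt{\log n}$. Apply part~(b) of that lemma to $\nu_{x,j}$ and $b$, sum over $j\le r$, and take a union bound. W.h.p., for every $y$ and every quick $x$ such that $\cE_x$ is vertex-disjoint from the greedy exploration of $y$,
\[ \sum_e\bP_x(E_t=e)\,b(\omega(e))\ge(1-o(1))\frac{\zeta(y)}{M}\,. \]
For each $y$, disjointness fails for at most $(K+1)\Delta^{r+1}=n^{o(1)}$ quick vertices $x$. By Lemma~\ref{lem-exit}(ii) and~\eqref{eq-small}, the inequality therefore holds for a set of vertices $x$ of $\pi$-measure $1-o(1)$. Since $\phi(e)=\sum_x\pi(x)\bP_x(E_t=e)$, assertion~(ii) follows from~\eqref{eq-unfold}.
\end{proof}

Put $T=\lceil\log^3n\rceil$. By Theorem~\ref{thm-mix} and the submultiplicativity of the distance to equilibrium, w.h.p.\ on $\cS$,
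\begin{equation}\label{eq-T}
\max_xd_x(t)\le\exp(-c\log^2n)\qquad\text{for all }t\ge T\,.
\end{equation}

\begin{lemma}\label{lem-min}
On $\cS$ we have $\pi_{\min}=\OP(n^{-1-1/a})$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$, and let $R=\epsilon n^{1/a}$ and $\varrho=\P(\Pi^*\ge R)$. By Lemma~\ref{lem-right}, $\varrho\ge c\epsilon^{-a}/n$.

From a vertex $u$, explore forward by revealing the partners of all tails of $u$ and of all vertices of in-degree one that are found. Let $B_u$ be the event that $d_u^-=2$, that this exploration ends within $\log^3n$ steps with no collision and with all degrees seen at most $\Delta$, and that the resulting pendant tree has $\Pi^*\ge R$. Along a branch of this tree the stationary probability is divided by each out-degree. Hence $\pi_{\min}\le\pi(u)/R$ on $B_u\cap\cS$.

The number of tails in the pendant tree has an exponential tail, as it is the total progeny of a subcritical branching process with exponential moments. So the restrictions on size and degrees discard probability $o(\varrho)$, and Lemma~\ref{lem-local} gives $\P(B_u)=(1+o(1))p_2\varrho$.

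For $u\ne u'$, explore from both roots, treating collisions as exits. A collision can only occur at a vertex of in-degree at least two, so on $B_u\cap B_{u'}$ this exploration finds both trees. In the bound of Lemma~\ref{lem-local}, allowing collisions raises the factor of each exit from $1-\mu/\lambda$ to at most $1-\mu/\lambda+n^{-1+o(1)}$. There are at most $2\log^3n$ exits, so $\P(B_u\cap B_{u'})\le(1+o(1))(p_2\varrho)^2$. Let $Y$ be the number of $u$ for which $B_u$ holds. By Chebyshev's inequality,
\begin{equation}\label{eq-Y}
\P(Y\le\tfrac12\E Y)\le\frac{4}{\E Y}+o(1)\le C\epsilon^a+o(1)\,.
\end{equation}

Next, condition on a regular degree sequence and on an outcome of the exploration from $u$ for which $B_u$ holds. We claim that the conditional mean of $\pi_T(u)$ is at most $3/M$. Start the walk at the vertex of a uniform head, and reveal $\omega$ along its path when needed. Call a time a \emph{hit} if a head is sampled at that time, including time $0$, and this head belongs to a vertex already discovered or visited. Two hits occur by time $T$ with probability at most $\mathrm{polylog}(n)/n^2$.

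Suppose there is at most one hit and $X_T=u$. The first visit to the explored tree is a hit. After it the walk moves away from $u$ in the tree and then through new vertices, so it cannot be at $u$ later. Hence the head sampled at time $T$ is one of the two heads of $u$. This has probability at most $(2+o(1))/M$, and the claim follows.

By Markov's inequality, the expected number of $u$ for which $B_u$ holds and $\pi_T(u)>3/(\epsilon M)$ is at most $(\epsilon+o(1))\E Y$. Combine this with~\eqref{eq-Y}. With probability at least $1-2\epsilon-C\epsilon^a-o(1)$, some $u$ satisfies both $B_u$ and $\pi_T(u)\le3/(\epsilon M)$. By~\eqref{eq-T}, on $\cS$ we then have $\pi(u)\le4/(\epsilon M)$, and so $\pi_{\min}\le C\epsilon^{-2}n^{-1-1/a}$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-cov}}}]
We work on $\cS$. Lemma~\ref{lem-greedy} gives $1/\pi_{\min}=\OP(n^{1+1/a})$, and Lemma~\ref{lem-min} gives the matching lower bound. The stationary walk visits $y$ before time $t$ with probability at most $t\pi(y)$. Hence
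\[ \tcov\ge\thit\ge\tfrac12\lfloor1/(2\pi_{\min})\rfloor\,. \]
It remains to bound $\tcov$ from above.

Given $y$, follow incoming arcs backward until reaching a vertex $y'$ of in-degree at least two, with $y'=y$ if $d_y^-\ge2$. Such a vertex exists, since the digraph is strongly connected and $M>N$. Let $k$ be the length of the path from $y'$ to $y$. Let $\Pi_y$ be the product of the out-degrees of its vertices other than $y$. Then $\pi(y)=\pi(y')/\Pi_y$.

Any return to $y$ ends by traversing this path. So $P^t(y,y)=0$ for $0<t<k$, and $P^t(y,y)\le1/\Pi_y$ for $t\ge k$. Set
\[ m_y=\frac1{\pi(y)}\sum_{t<T}P^t(y,y)\,. \]
By Lemma~\ref{lem-greedy}, w.h.p.\ for all $y$,
\[ m_y\le\frac1{\pi(y)}+\frac{T}{\pi(y')}\le2M\Big(\frac1{\zeta(y)}+Tn^{3/(4a)}\Big)\,. \]
Since $\gamma>4a$, the same lemma gives
\begin{equation}\label{eq-m}
\Big(\sum_ym_y^\gamma\Big)^{1/\gamma}=\OP(n^{1+1/a})\,.
\end{equation}

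By~\eqref{eq-T} and the lower bound on $\pi_{\min}$, w.h.p.\ $P^t(x,y)\ge\pi(y)/2$ for all $x,y$ and all $t\ge T$. From any starting point, the expected number of visits to $y$ during $[T,2T)$ is then at least $T\pi(y)/2$. Given that there is a visit, this expected number is at most $m_y\pi(y)$. So each block of $2T$ steps visits $y$ with conditional probability at least $T/(2m_y)$, and
\[ \bP_x(\tau_y>t)\le\exp\Big(1-\frac{t}{4m_y}\Big)\le C\Big(\frac{m_y}{t}\Big)^\gamma\,. \]
Summing over $y$ and integrating over $t$, we get
\[ \tcov\le\int_0^\infty\min\Big\{1,\;Ct^{-\gamma}\sum_ym_y^\gamma\Big\}\,dt\le C\Big(\sum_ym_y^\gamma\Big)^{1/\gamma}\,. \]
By~\eqref{eq-m}, this is $\OP(n^{1+1/a})$, as required.
\end{proof}

\end{document}
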